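\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Or}{{\cal O}}

\begin{document}

\title{Interactions of charmed mesons with kaons and etas:\\
pion mass dependence to all orders in the strange quark mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the pion mass dependence of the S-wave scattering lengths in the eight channels where a kaon or an eta scatters off a $D$ or $D_s$ meson. The strange quark mass and the short-range interaction are kept to all orders, without a unitarization model. All non-analytic terms through third order in $M_\pi$ and the $D^*$--$D$ splitting are found in closed form, including a term of order $M_\pi^{5/2}$. Apart from one constant at third order, their coefficients are fixed by observables. Close to the chiral limit the chiral logarithm is not renormalized by the meson--meson interaction, a constraint that on-shell unitarization violates. We also obtain the leading non-analytic term in the mass of the $D_{s0}^*(2317)$, which is proportional to its molecular component.
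\end{abstract}

\section{Introduction}

Most of what is known about the scattering lengths of charmed mesons and Goldstone bosons comes from lattice QCD. The simulations usually keep the strange quark mass $m_s$ near its physical value and vary the light quark mass~\cite{Liu13,lattice}. Their interpretation therefore requires the pion mass dependence at fixed $m_s$.

Guo, Hanhart and Mei{\ss}ner~\cite{GHM} calculated this dependence in three-flavor chiral perturbation theory (ChPT) at next-to-leading order (NLO), with and without unitarization. The perturbative calculation was later extended to one loop~\cite{LLZ,Geng} and, without the $D^*$, to fourth order~\cite{HLZ}. Unitarized amplitudes have been fitted to lattice data with NLO~\cite{Liu13,Guo19} and one-loop~\cite{Yao} potentials; for recent analyses see Refs.~\cite{recent}. In the kaon channels both methods have a weakness. The first expands in $m_s$, although the interaction is strong enough to bind the $D_{s0}^*(2317)$. The second sums selected graphs, and need not have the chiral singularities of QCD.

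In this paper we use only two-flavor chiral symmetry and treat the kaon and the eta as heavy, as Roessl did for $\pi K$ scattering~\cite{Roessl}. The problem then resembles the two-nucleon problem, from which we take our tools: Weinberg's power counting~\cite{W91}, chiral two-pion exchange~\cite{KBW}, and the radiation pions of Mehen and Stewart~\cite{MS}. Mondejar and Soto~\cite{MoSo} pointed out that the latter give terms of order $m_q^{5/4}$ in the nuclear force, and Soto and Tarr\'us~\cite{ST} studied their role in the nucleon--nucleon scattering lengths. There, iterated one-pion exchange is the main obstacle. Here it is forbidden by parity, and the complete result through third order can be written in terms of the scattering lengths themselves. To our knowledge it has not been given before. It contains terms that start at two loops in three-flavor ChPT. The three channels with an external pion are not considered.

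The expansion is derived in Section~\ref{sec:sl}, with the main result in Eqs.~(\ref{main})--(\ref{a3}). In Section~\ref{sec:ex} we compare it with earlier calculations and apply it to the $D_{s0}^*(2317)$. Section~\ref{sec:sum} contains a summary, and the loop functions are evaluated in Appendix~\ref{app}.

\section{Scattering lengths at fixed strange quark mass}
\label{sec:sl}

\subsection{The two-flavor effective Lagrangian}

Let $H$ be $D$ or $D_s$, let $\phi$ be $K$, $\bar K$ or $\eta$, and let $\mu$ be their reduced mass. We assume isospin symmetry and write $M=M_\pi$. The expansion parameter is
\be
p\sim M\sim\Delta ,\qquad \Delta=M_{D^*}-M_D .
\ee
Since $\Delta\propto1/m_c$, a factor $1/M_H$ also counts as $\Or(p)$, but $\mu$ is left unexpanded. The masses $M_K$ and $M_\eta$ are hard scales, and so are the distances to other two-meson thresholds, which stay finite in this limit. Those channels are integrated out. If they are open, the contact couplings become complex, as in the theory of hadronic atoms~\cite{GLR}. All error terms below are understood up to logarithms.

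Collecting $H$ and its vector partner in one field, the leading Lagrangian is~\cite{Roessl,HM}
\begin{align}
{\cal L}={}&\frac12(\partial\pi)^2-\frac12M^2\pi^2
+H^\dagger\Big(i{\cal D}_0+\frac{\nabla^2}{2M_H}-\Delta P_*
-\frac gF\,T_H^a\,\vec\sigma\cdot\vec\nabla\pi^a\Big)H\nonumber\\
&+\phi^\dagger\Big(i{\cal D}_0+\frac{\nabla^2}{2M_\phi}\Big)\phi+{\cal L}_{\rm ct}+\dots,
\qquad
i{\cal D}_0=i\partial_0-\frac{\epsilon^{abc}\,T^c\pi^a\dot\pi^b}{2F^2}.
\label{L}
\end{align}
Here $T^a$ is the isospin of the field acted on, $P_*$ projects on the vector meson, and $\vec\sigma$ acts on the light spin, turning a $D$ into a $D^*$. The couplings are $F\simeq92$~MeV and $g\simeq0.57$. The dots stand for vertices with more pions. The two-pion term in ${\cal D}_0$ is the Weinberg--Tomozawa (WT) vertex, whose strength is fixed by chiral symmetry for any $m_s$.

The term ${\cal L}_{\rm ct}$ contains derivative-free contact interactions of strength $2\pi a_I/\mu$ for $H\phi$ and $2\pi a_I^*/\mu$ for $H^*\phi$, where $I$ is the total isospin. They are chirally invariant without any pion legs, because $H$ and $\phi$ transform with the same local isospin rotation. In dimensional regularization their sum to all orders is equivalent to the boundary condition $u'(0)/u(0)=1/a_I$ on the radial wave function. At threshold,
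\be
u(r)=r+a_I .
\label{u}
\ee
A weak attraction has $a_I>0$, as in Ref.~\cite{GHM}. The parameters $a_I$ and $a_I^*$ differ from the full scattering lengths by $\Or(p^2)$, so the two need not be distinguished inside correction terms. A perturbation $\delta h$ of the relative Hamiltonian gives
\be
\delta a_I=-2\mu\int_0^\infty dr\,u\,\delta h\,u .
\label{pert}
\ee

A vertex with $n_i$ heavy legs and $d_i$ derivatives or powers of $M$ and $\Delta$ has index $\delta_i=d_i+n_i/2-2\ge0$. The interactions in Eq.~(\ref{L}) have index zero. At index one we remove time derivatives of the heavy fields with the equations of motion and absorb mass terms in the meson masses. Terms proportional to $\Delta$ only shift $g$, $a_I$ and $a_I^*$. The remaining vertices are:
\begin{enumerate}
\item[(a)] the isoscalar coupling
\be
-\frac{\phi^\dagger\phi}{2F^2}\left[b_1M^2\pi^2-b_2\dot\pi^2+b_3(\vec\nabla\pi)^2\right],
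\label{b}
\ee
which gives the isospin-even $\pi\phi$ scattering length $a^+=(b_2-b_1)M^2/(4\pi F^2)$;
\item[(b)] a contact vertex $H\phi\to H^*\phi\pi$ with a P-wave pion;
\item[(c)] the recoil correction to the WT vertex of $\phi$;
\item[(d)] two-pion couplings of $H$, which are either isoscalar or spin dependent.
\end{enumerate}

\subsection{Power counting}
\label{sec:pc}

We split the loop integrals into momentum regions~\cite{BS}. Hard momenta give polynomials in $M^2$ and $\Delta$. Through third order these have the form $\alpha_I+\beta_IM^2$, and we drop such terms in intermediate steps. For momenta of order $p$, a graph contributes to $a_I$ at order $p^\nu$ with~\cite{W91}
\be
\nu=2L+L_r+\sum_i\delta_i .
\label{nu}
\ee
Here $L_r$ counts loops with a pure $H\phi$ intermediate state, whose energy denominator is of order $p^2/\mu$, and $L$ counts the other loops.

There is one further region. A pair that is off shell by an energy $w=\Or(p)$ has relative momentum
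\be
\kappa=\sqrt{2\mu w}=\Or(p^{1/2}).
\ee
Since $H^*\phi$ cannot have $J^P=0^+$, this happens only while a pion is in flight. Seen from the scale $p$, a subgraph with momenta of order $\kappa$ is a vertex with four heavy legs. Applying Eq.~(\ref{nu}) to the subgraph, with $\kappa$ in place of $p$, gives its index
\be
\delta=\tfrac12\,(L_\kappa+\nu_\kappa+n_2+n_q).
\label{delta}
\ee
In this formula $L_\kappa\ge1$ is the number of two-meson loops, and $\nu_\kappa$ is the total order of the two-body kernels joined by them. The number $n_2$ counts external pion legs attached to kernels. By chiral symmetry such a leg comes with $\partial\pi/\kappa$, whereas a leg on a single heavy line comes with $\partial\pi/w$. Finally, $n_q$ counts factors $\vec q\cdot\vec r\sim p/\kappa$ from the multipole expansion of the pion field. Two-pion WT vertices can be ignored here: their self-contraction vanishes, so they require $L\ge2$.

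We can now list all graphs with $\nu\le3$. There is no one-pion exchange, and bubbles between contact vertices vanish at threshold, so $L=0$ gives only polynomials. For $L\ge2$ one has $\nu\ge4$. This leaves $L=1$ with $L_r+\sum_i\delta_i\le1$.

A vertex of type (\ref{delta}) can then be a chain of one or two contact bubbles. The only other possibility is $L_\kappa=1$ with exactly one of $\nu_\kappa,n_2,n_q$ equal to one. These three cases vanish between S-waves, because each has a single factor that is odd in the relative momentum or position. This is clear for $\nu_\kappa=1$ and $n_q=1$. For $n_2=1$, the only kernel of order zero is a pion of momentum $\vec k$ exchanged between $H$ and the WT vertex of $\phi$. It is proportional to $\vec\sigma\cdot\vec k/\vec k^{\,2}$, which is odd.

Up to $\Or(p^{7/2})$, only three classes of graphs therefore remain:
\begin{enumerate}
\item[(i)] the leading two-pion exchange, with at most one contact interaction;
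\item[(ii)] a pion emitted and reabsorbed by $H$, with contact interactions before, during and after its flight;
\item[(iii)] one-loop graphs with one of the vertices (a)--(d).
\end{enumerate}
To express them we set $\omega=\sqrt{\vec q^{\,2}+M^2}$ and $w=\omega+\Delta$, and define
\be
A=\frac{M^2}{16\pi^2}\ln\frac{M^2}{\lambda^2},\qquad
W_s=\int\!\frac{d^3q}{(2\pi)^3\,2\omega}\,\frac{\vec q^{\,2}}{w^s},
\label{W}
\ee
where $\lambda$ is the renormalization scale. The isospin factors are
\be
t=\langle I|T_H^aT_\phi^a|I\rangle,\qquad
N_{IJ}=\langle I|T_H^aP_JT_H^a|I\rangle,\qquad N=\sum_JN_{IJ},
\ee
with $P_J$ the projector on total isospin $J$. They are listed in Table~\ref{tab}. The pion-loop self-energy of $H$ is $\Sigma=-g^2NW_1/F^2$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|ll|ccc|rr|}\hline\hline
$(S,I)$&Channel&$t$&$N_{II}$&$N_{IJ},\ J\ne I$&$c$&$n$\\\hline
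$(-1,0)$&$D\bar K$&$-3/4$&$0$&$3/4$&$1$&$3$\\
$(-1,1)$&$D\bar K$&$1/4$&$1/2$&$1/4$&$-1$&$1$\\
$(0,\frac12)$&$D\eta$&$0$&$3/4$&$0$&$0$&$0$\\
&$D_s\bar K$&$0$&$0$&$0$&$1$&$-3$\\
$(1,0)$&$DK$&$-3/4$&$0$&$3/4$&$2$&$0$\\
&$D_s\eta$&$0$&$0$&$0$&$0$&$0$\\
$(1,1)$&$DK$&$1/4$&$1/2$&$1/4$&$0$&$-2$\\
$(2,\frac12)$&$D_sK$&$0$&$0$&$0$&$-1$&$3$\\\hline\hline
\end{tabular}
\caption{\label{tab}Isospin factors for the channels of strangeness $S$ and isospin $I$. The last two columns are the three-flavor coefficients in Eq.~(\ref{su3}).}
\end{table}

\subsection{Two-pion exchange}

In class (i) the mesons are static during the exchange. Let $\pi_z$ be the pion field at Euclidean frequency $z$. We integrate out the $D^*$, whose propagator is $1/(\Delta+iz)$, and use $T_D^aT_D^b=\delta^{ab}/4+i\epsilon^{abc}T_D^c/2$. The isovector part of the two-pion action of $H$ becomes
\be
S_H=-\frac{\epsilon^{abc}T_H^c}{2F^2}\int\!\frac{dz}{2\pi}\,z
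\left[\pi^a_{-z}\pi^b_z+g^2\,\frac{\vec\nabla\pi^a_{-z}\cdot\vec\nabla\pi^b_z}{\Delta^2+z^2}\right].
\ee
The action $S_\phi$ has the same form with $g=0$. The potential is $-\langle S_HS_\phi\rangle$ per unit time,
\be
V(r)=\frac t{F^4}\int\!\frac{dz}{2\pi}\,z^2\left[Y^2+g^2\frac{(\vec\nabla Y)^2}{\Delta^2+z^2}\right],
\qquad Y=\frac{e^{-mr}}{4\pi r},\quad m=\sqrt{M^2+z^2}.
\label{V}
\ee
For $\Delta=0$ these are the football graph and one of the two triangle graphs of the nuclear force~\cite{KBW}. At $r\ll1/p$, $V$ is a polynomial in $M^2$ up to terms of order $p^4$. The true short-distance form of $u$ is therefore not needed.

By Eqs.~(\ref{u}) and (\ref{pert}), $\delta a_I=-2\mu\int dr\,V(r^2+2a_Ir+a_I^2)$. The last term has $L_r=2$ and is of order $p^4$. For the others we need, up to polynomials in $m^2$,
\begin{align}
\int\! d^3r\,Y^2&=\frac1{8\pi m},&\int\! d^3r\,(\vec\nabla Y)^2&=-\frac{3m}{8\pi},\nonumber\\
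\int\! dr\,r\,Y^2&=-\frac{\ln m}{16\pi^2},&\int\! dr\,r\,(\vec\nabla Y)^2&=\frac{m^2\ln m}{16\pi^2}.
\end{align}
The last integral follows from $e^{-2x}(1+x)^2=1-x^2+\Or(x^3)$. The $z$ integrals are given in Eqs.~(\ref{z1}) and (\ref{z2}), and they yield
\be
\delta a_I^{\rm(i)}=-\frac{\mu t}{4\pi F^4}\left(A+g^2W_2\right)
-\frac{\mu t\,a_I}{24\pi^2F^4}\left(M^3+g^2Q\right),
\label{tpe}
\ee
where
\be
Q=2M^3-3\Delta^2M-3\Delta(M^2-\Delta^2)\ln\frac{M+\Delta}\lambda .
\ee

\subsection{Radiation pions}

Class (ii) can be summed in closed form, much like Bethe's contribution to the Lamb shift. Let $h_J^*$ be the relative Hamiltonian of $H^*\phi$ with isospin $J$. Second-order perturbation theory gives
\be
\delta h=-\frac{g^2}{F^2}\sum_JN_{IJ}\int\!\frac{d^3q\;\vec q^{\,2}}{(2\pi)^3\,2\omega}
\left[\frac1{h_J^*+w}-\frac1w\right].
\label{dh}
\ee
The subtracted term is the shift $\Sigma$ of the threshold. The function $\chi=(h_J^*+w)^{-1}u$ solves $-\chi''/(2\mu)+w\chi=r+a_I$ with $\chi'(0)/\chi(0)=1/a_J^*$. Hence
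\be
\chi-\frac uw=\frac{a_J^*-a_I}{w\,(1+\kappa a_J^*)}\,e^{-\kappa r}.
\ee
With $\int_0^\infty dr\,u\,e^{-\kappa r}=(1+\kappa a_I)/(2\mu w)$, Eq.~(\ref{pert}) becomes
\be
\delta a_I^{\rm(ii)}=\frac{g^2}{F^2}\sum_JN_{IJ}\,(a_J^*-a_I)
\int\!\frac{d^3q}{(2\pi)^3\,2\omega}\,\frac{\vec q^{\,2}}{w^2}\,
\frac{1+\kappa a_I}{1+\kappa a_J^*}.
\label{rad}
\ee
This holds to all orders in the contact interactions. The last factor has the expansion
\be
1-\kappa\,(a_J^*-a_I)+2\mu w\,a_J^*(a_J^*-a_I)+\Or(p^{3/2}),
\ee
whose three terms give $W_2$, $W_{3/2}$ and $W_1$.

\subsection{Results for the scattering lengths}

It remains to evaluate class (iii). Vertex (c) is proportional to the momenta of $\phi$, which vanish at threshold. Vertices (d) must be combined with the WT vertex of $\phi$. The isoscalar ones then vanish by isospin, and the others vanish because $H$ has no spin. The pion from vertex (b) is absorbed by $H^*$ after one energy denominator, which gives a constant times $W_1$.

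For vertex (a), the potential at zero momentum transfer is the change of
\be
\Sigma=-\frac{g^2N}{F^2}\int\!\frac{dz}{2\pi}\,\frac\Delta{\Delta^2+z^2}\int\!\frac{d^3q}{(2\pi)^3}\,\frac{\vec q^{\,2}}{\vec q^{\,2}+m^2}
\label{Sig}
\ee
per unit density of $\phi$ mesons. By Eq.~(\ref{b}), a unit density adds $-4\pi a^++(b_2m^2+b_3\vec q^{\,2})/F^2$ to the pion denominator. The $q$ integral equals $m^3/(4\pi)$, so $b_2$ and $b_3$ only rescale it and again give a multiple of $W_1$. The first term shifts $M^2$. Multiplying by $-\mu/(2\pi)$, we find
\be
\delta a_I^{\rm(iii)}=2\mu a^+\frac{\partial\Sigma}{\partial M^2}+{\rm const}\times W_1 .
\ee

Adding the three classes gives the main result,
\be
a_I=\alpha_I+\beta_IM^2+a_I^{(2)}+a_I^{(5/2)}+a_I^{(3)}+\Or(p^{7/2}),
\label{main}
\ee
with
\begin{align}
a_I^{(2)}&=-\frac{\mu t}{4\pi F^4}\left(A+g^2W_2\right)+\frac{g^2}{F^2}\sum_JN_{IJ}\,(a_J^*-a_I)\,W_2,
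\label{a2}\\
a_I^{(5/2)}&=-\frac{g^2\sqrt{2\mu}}{F^2}\sum_JN_{IJ}\,(a_J^*-a_I)^2\,W_{3/2},
\label{a52}\\
a_I^{(3)}&=-\frac{\mu t\,a_I}{24\pi^2F^4}\left(M^3+g^2Q\right)
-\frac{2\mu g^2N}{F^2}\,a^+\frac{\partial W_1}{\partial M^2}+\zeta_IW_1 .
\label{a3}
\end{align}
The constants $\alpha_I$, $\beta_I$ and $\zeta_I$ do not depend on $M$, and the first two absorb the dependence on $\lambda$. No expansion in $m_s$ has been made. Heavy quark spin symmetry gives $a_J^*=a_J+\Or(p)$. Through order $p^{5/2}$, the curvature of $a_I$ as a function of $M^2$ is thus fixed by $g$, $F$, the masses and the scattering lengths at a single pion mass.

For the $D_s$ one has $T_H=0$, and all three classes vanish. The $D_sK$, $D_s\bar K$ and $D_s\eta$ scattering lengths are therefore linear in $M^2$ at this order, whether or not a channel with a pion is open.

\section{Chiral extrapolation}
\label{sec:ex}

\subsection{Limits and comparison with earlier calculations}

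For $M\ll\Delta$ the non-analytic parts of $W_s$ and $Q$ start at $M^4\ln M$ and $M^5$, so the $D^*$ decouples. We are left with the low-energy theorem
\be
a_I=\alpha_I'+\beta_I'M^2-\frac{\mu t}{64\pi^3F^4}
\left[M^2\ln\frac{M^2}{\lambda^2}+\frac{8\pi}3\,a_IM^3\right]+\Or(M^4).
\label{let}
\ee
It is exact in $m_c$ as well as $m_s$. To see this, integrate out the $D^*$ from the start. The counting of Section~\ref{sec:pc} then leaves only the football graph. It has no heavy propagator inside the pion loop, and its first recoil correction vanishes at zero momentum.

The coefficient of the logarithm in Eq.~(\ref{let}) does not depend on the strength of the meson--meson interaction. The on-shell resummation $T=V/(1-GV)$, with potential $V$ and two-meson loop $G$, does not respect this. With an NLO potential~\cite{GHM}, the $D\bar K$ and isoscalar $DK$ amplitudes contain no pion loop, and both non-analytic terms are missing. If the one-loop logarithm is added to $V$ in a $D\bar K$ channel, it enters as $\delta T=(T/V)^2\delta V$, whereas Eq.~(\ref{let}) requires $\delta T=\delta V$. The values in Table~2 of Ref.~\cite{GHM} put the spurious factor at about $10$ for $I=0$ and $0.3$ for $I=1$.

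In the opposite limit $\Delta=0$ one has $a_J^*=a_J$ and $W_2=3A$. For $DK$ and $D\bar K$, with $x=a_0-a_1$ and $x_0=\mu/(4\pi F^2)$,
\be
a_I=\alpha_I+\beta_IM^2-\frac{tA}{F^2}\left[x_0+3g^2(x_0-x)\right]
-\frac{6\,\Gamma(3/4)^2}{5\pi^{5/2}}\,\frac{|t|\,g^2\sqrt\mu}{F^2}\,x^2M^{5/2}+\Or(M^3).
\label{hq}
\ee

This limit can be tested against the three-flavor one-loop amplitudes of Ref.~\cite{LLZ}, where $\mu\to M_\phi$. In their Eqs.~(11) and (14)--(19), the terms with pion logarithms are
\be
8\pi a=\frac{cM_K}{F_K^2}+\frac{nM_K^2}{16\pi^2F^4}
\left[M_K\ln\frac M\lambda+k\ln\frac{M_K+k}M\right]+\dots,
\label{su3}
\ee
with $k=\sqrt{M_K^2-M^2}$ and $c,n$ as in Table~\ref{tab}. The bracket contains $M^2\ln M^2/(4M_K)$, and $F_K=F[1-3A/(8F^2)+\dots]$~\cite{GL}. The logarithm in $a$ is thus $(3c+n)M_KA/(32\pi F^4)$. This agrees with our result, since $3c+n=-8t$ in every channel, including the inelastic ones. No logarithm proportional to $g^2$ appears in Ref.~\cite{LLZ}. This also agrees: at leading order in $m_s$ one has $x=x_0$, and classes (i) and (ii) cancel. The cancellation is lost for the physical scattering lengths.

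Two further checks are available. For $D\eta$ at leading order, $a^+=M^2/(24\pi F^2M_\eta)$ comes from $b_1$ alone and $\zeta_I=0$. Equation~(\ref{a3}) then gives $-3g^2M^3/(256\pi^2F^4)$, as in Eq.~(23) of Ref.~\cite{LLZ}. Next, put $2\mu=M_N$, $N=3/4$ and $a_I=-M_NC_S/(4\pi)$ in the $a_I^2$ term of Eq.~(\ref{a52}). The corresponding potential is $(g/F)^2C_S^2M_N^{3/2}M^{5/2}$ times $9\Gamma(3/4)^2/(40\sqrt2\,\pi^{7/2})$, which is the $C_S^2$ term in Eq.~(A16) of Ref.~\cite{MoSo}.

In three-flavor ChPT, Eq.~(\ref{a52}) and the first term of Eq.~(\ref{a3}) start at order $1/F^6$. They are two-loop effects, beyond the calculations of Refs.~\cite{LLZ,Geng,HLZ}.

\subsection{Size of the corrections}

Take $\Delta=140$~MeV and extrapolate linearly in $M^2$ from $M=210$ and $280$~MeV to $M=140$~MeV. For a function $f(M)$, this misses the amount
\be
{\cal E}f=f(\Delta)-\tfrac{12}7f(3\Delta/2)+\tfrac57f(2\Delta).
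\ee
In units of $\Delta$, the closed forms give ${\cal E}A=0.0053$, ${\cal E}W_2=0.0070$, ${\cal E}W_{3/2}=0.013$, ${\cal E}M^3=0.93$ and ${\cal E}Q=1.11$. For $D\bar K$ we use $\mu=392$~MeV, $a_J^*=a_J$, $a_0=0.84$~fm and $a_1=-0.20$~fm~\cite{Liu13}. In the isoscalar channel, Eq.~(\ref{a2}), Eq.~(\ref{a52}) and the first term of Eq.~(\ref{a3}) then contribute $0.005$, $-0.013$ and $0.05$~fm.

The terms beyond one loop are thus larger than the logarithm. This also shows that the ordering of the series is not yet visible at these masses, where $a_0M\sim1$ and $\kappa\gtrsim470$~MeV. The numbers indicate only the size of the effects, and a fit in this range should allow for higher orders. The range of validity is smallest for $D\eta$ and $D_s\bar K$, whose physical thresholds are only about $50$~MeV apart.

\subsection{The $D_{s0}^*(2317)$}

A pole near threshold makes $a_0$ large. For $I=0$ only $J=1$ occurs in Eq.~(\ref{rad}), so the first-order correction is a polynomial of second degree in $a_0$. Chains of such corrections, joined by contact vertices, form a geometric series. It is summed by using $\delta(1/a_0)=-\delta a_0/a_0^2$. For $1/a_0=\Or(p^{1/2})$ and natural $a_1^*$ this gives
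\be
\frac1{a_0}=\tilde\alpha+\tilde\beta M^2+\frac{3g^2}{4F^2}\left[\frac{W_2}{a_0}+\sqrt{2\mu}\,W_{3/2}\right]+\Or(p^3).
\ee
Here the fractional power is part of the leading non-analytic term.

The same method applies to the bound state. Let its binding energy be $\epsilon=\gamma^2/(2\mu)=\Or(p)$, and let $1-Z$ be the probability of its $DK$ component~\cite{W65}. This component has the wave function $u=\sqrt{2\gamma(1-Z)}\,e^{-\gamma r}$. The compact component is an isoscalar and has no one-pion coupling at leading order. Two-pion exchange is probed at $r\sim1/\gamma\ll1/M$, where its non-analytic part is of order $p^4$. Rescattering in the isovector $D^*K$ state is suppressed by $\kappa a_1^*=\Or(p^{1/2})$. The leading term therefore comes from Eq.~(\ref{dh}), without the subtraction and with $h_1^*$ replaced by $h_{\rm free}+\epsilon$.

With $\kappa_B=\sqrt{\gamma^2+2\mu w}$, the solution that vanishes at the origin is
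\be
\chi=\frac{\sqrt{2\gamma(1-Z)}}w\left(e^{-\gamma r}-e^{-\kappa_Br}\right),\qquad
\int_0^\infty\! dr\,u\chi=\frac{1-Z}w\,\frac{\kappa_B-\gamma}{\kappa_B+\gamma}.
\ee
Up to terms analytic in $M^2$, the mass is then shifted by
\be
\delta M_{D_{s0}^*}=-(1-Z)\,\frac{3g^2}{16\pi^2F^2}\int_M^\infty\! d\omega\,
\frac{(\omega^2-M^2)^{3/2}}{\omega+\Delta}\,\frac{\kappa_B-\gamma}{\kappa_B+\gamma}+\Or(p^{7/2}).
\label{mass}
\ee
The divergences are linear in $M^2$. Equation~(\ref{mass}) is the self-energy of the $D$ meson, multiplied by $1-Z$ and reduced by binding. For a purely compact state it vanishes.

For a molecule, $Z=\Or(p^{1/2})$, this term dominates the second derivative of the mass with respect to $M^2$. That derivative is a convergent integral. Its ratio to the same derivative of $M_D$ is the average of $(\kappa_B-\gamma)/(\kappa_B+\gamma)$ with the positive weight $d\omega/(w\sqrt{\omega^2-M^2})$, and so lies between zero and one. For $M=\Delta$, substitute $w=2M/(1-v^2)$ and set $\rho=\epsilon/(2M)$. The ratio becomes
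\be
\int_0^1\! dv\left[\sqrt{1+\rho(1-v^2)}-\sqrt{\rho(1-v^2)}\right]^2
=1-\frac\pi2\rho^{1/2}+\frac43\rho-\frac{3\pi}{16}\rho^{3/2}+\dots,
\ee
which is $0.55$ for $\epsilon=45$~MeV. The quark mass dependence of the $D_{s0}^*(2317)$ has been used as a probe of its structure in unitarized approaches~\cite{Cleven}. Equation~(\ref{mass}) supplies its leading non-analytic part without such a model, with relative corrections of order $p^{1/2}$.

\section{Summary}
\label{sec:sum}

We have determined the non-analytic pion mass dependence of all kaon and eta scattering lengths of the $D$ and $D_s$ mesons through $\Or(p^3)$, to all orders in $m_s$. It consists of logarithmic terms, a term of order $p^{5/2}$ and cubic terms, with one new constant in the non-analytic part of each $D$ channel. The result reproduces the three-flavor one-loop logarithms and shows that on-shell unitarization gives them the wrong coefficient. For the $D_{s0}^*(2317)$, the leading non-analytic term in the mass is proportional to the $DK$ probability.

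These are asymptotic statements within the effective field theory. We have not fitted lattice data, and the convergence at the physical pion mass may be slow. Simulations at several light pion masses, with $m_s$ and $m_c$ held fixed, could test it. The $D\bar K$ channels are best suited, since they have neither open channels nor annihilation diagrams.

\appendix
\section{Loop functions}
\label{app}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

All formulas hold up to terms of the form $c_0(\Delta)+c_1(\Delta)M^2$. From Eq.~(\ref{W}),
\be
W_s=\frac1{4\pi^2}\int_M^\infty\! d\omega\,\frac{(\omega^2-M^2)^{3/2}}{(\omega+\Delta)^s}.
\label{Wint}
\ee
Let $\ell=\ln(M/\lambda)$ and $R=\sqrt{M^2-\Delta^2}\arccos(\Delta/M)$. For $M<\Delta$ the latter is continued to $R=-\sqrt{\Delta^2-M^2}\,{\rm arccosh}(\Delta/M)$. Dividing $(\omega^2-M^2)^2$ by $\omega+\Delta$, and using $W_2=-\partial W_1/\partial\Delta$, one finds
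\begin{align}
4\pi^2W_1&=(M^2-\Delta^2)R+\Delta\left(\Delta^2-\tfrac32M^2\right)\ell,\nonumber\\
4\pi^2W_2&=3\Delta R+\tfrac32\left(M^2-2\Delta^2\right)\ell .
\end{align}
Up to a constant, $4\pi^2\,\partial W_1/\partial M^2=\frac32(R-\Delta\ell)$.

For general $s$, Eq.~(\ref{Wint}) is an Euler integral in $\omega-M$. With $y=(\Delta-M)/(\Delta+M)$,
\be
W_s=\frac{4M^4}{\pi^2(M+\Delta)^s}\,B\!\left(\tfrac52,s-4\right){}_2F_1\!\left(s,\tfrac52;s-\tfrac32;y\right).
\ee
We continue to $s=3/2$, using ${}_2F_1(a,b;c;y)/\Gamma(c)\to ab\,y\;{}_2F_1(a+1,b+1;2;y)$ for $c\to0$. Euler's transformation then gives
\be
W_{3/2}=\frac3{8\pi}\,(M-\Delta)(M+\Delta)^{3/2}\;{}_2F_1\!\left(-\tfrac12,-\tfrac32;2;y\right).
\ee
At $\Delta=0$, Eq.~(\ref{Wint}) is a beta function, and $W_{3/2}=6\,\Gamma(3/4)^2M^{5/2}/(5\sqrt2\,\pi^{5/2})$.

By Eq.~(\ref{Sig}), $4\pi W_1=\int\frac{dz}{2\pi}\,m^3/(\Delta+iz)$. Differentiating with respect to $\Delta$ and integrating by parts gives the second of the relations
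\be
\int\!\frac{dz}{2\pi}\,\frac{z^2}m=4\pi A,\qquad
\int\!\frac{dz}{2\pi}\,\frac{3mz^2}{\Delta^2+z^2}=-4\pi W_2 .
\label{z1}
\ee
The first is elementary. The remaining integrals follow by differentiation with respect to $M^2$:
\be
\int\!\frac{dz}{2\pi}\ln m=\frac M2,\qquad
\int\!\frac{dz}{2\pi}\,z^2\ln m=-\frac{M^3}6,\qquad
\int\!\frac{dz}{2\pi}\,\frac{\ln m}{\Delta^2+z^2}=\frac{\ln(M+\Delta)}{2\Delta}.
\label{z2}
\ee
Together with
\be
\frac{z^2m^2}{\Delta^2+z^2}=z^2+(M^2-\Delta^2)\left(1-\frac{\Delta^2}{\Delta^2+z^2}\right),
\ee
they give $\int\frac{dz}{2\pi}\,z^2m^2\ln m/(\Delta^2+z^2)=Q/6$, as used in Eq.~(\ref{tpe}).

\end{document}
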